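\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,mathtools,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cat}{Cat}

\title{Chains do not maximize the number of triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From the double chain to the Koch chain, the successive records for the number of triangulations of a planar point set have all been held by chains. We prove that some point sets have exponentially more triangulations than \emph{every} chain of the same size. In particular, the growth constant $9.083\ldots$ of Rutschmann and Wettstein is not optimal. We also solve the minimization problem for the weak triangulations of Bouvel, Féray, Goaoc and Koechlin: among realizable rooted chirotopes, convex position has the fewest.
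\end{abstract}

\section{Introduction}

The \emph{chirotope} of a planar point set records which triples of points turn left and which turn right. It determines which segments cross, and hence the \emph{triangulations} of the set, that is, its maximal families of pairwise non-crossing segments. A long-standing problem is to find the $n$-point sets with the most triangulations.

The best known constructions are \emph{chains}: point sets in which every segment between two consecutive points, from left to right, belongs to all triangulations. In this paper we show that the answer lies outside this class. There are two main results.
\begin{itemize}
\item Some point sets have exponentially more triangulations than all chains of the same size (Theorem~\ref{thm:max}). The proof modifies an optimal chain at linearly many places, and does not require knowing which chains are optimal.
\item Every realizable rooted chirotope has at least as many weak triangulations as a convex polygon of the same size (Theorem~\ref{thm:min}).
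\end{itemize}

\noindent
All point sets below are finite and have no three points on a line.

\subsection{Context and related work}

\paragraph{Many triangulations.}
A set of $n$ points has at most $30^n$ triangulations~\cite{SS}. The growth constant of the best construction rose from $8$ for the double chain~\cite{GNT} to $8.48$~\cite{AHH} and $8.65$~\cite{DSST}. Rutschmann and Wettstein~\cite{RW} observed that all these examples are chains, and showed that chains are generated from a single edge by two operations, the convex and concave sums. Alternating the two gives their \emph{Koch chain}, from which they built chains with growth constant $9.083095\ldots$

\paragraph{Joins and meets.}
A \emph{rooted} chirotope has a distinguished extreme element. Bouvel, Féray, Goaoc and Koechlin~\cite{BFGK} extended the two sums to rooted chirotopes, under the names \emph{join} and \emph{meet}; Bui~\cite{Bui} gave an essentially equivalent extension. Both works tried to beat the Koch chain by starting its recursion from other small point sets. Neither succeeded, and both took this as evidence that the Koch chain is optimal, or nearly so, at least among such constructions.

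\paragraph{Few triangulations.}
A convex $n$-gon has $\Cat_{n-2}=\Theta(4^nn^{-3/2})$ triangulations, where $\Cat$ denotes the Catalan numbers. The double circle has only about $12^{n/2}$, which is conjectured to be the minimum~\cite{AHN}. Convex position does minimize the number of \emph{partial} triangulations, in which interior points may be left unused~\cite{KVY}. The \emph{weak} triangulations of~\cite{BFGK} are a different relaxation: all points are used, together with one extra point opposite to the root.

\subsection{Our results}

\paragraph{Beating all chains.}

\begin{theorem}\label{thm:max}
There are constants $9.083095\le\lambda<\lambda'$ such that:
\begin{enumerate}
\item every chain with $n$ points has at most $\lambda^n$ triangulations;
\item for every large enough $n$, some set of $n$ points has at least $(\lambda')^n$ triangulations.
\end{enumerate}
\end{theorem}

The proof also shows that the Koch recursion, started from a suitable point set, beats every chain. It does not give a numerical value for $\lambda'-\lambda$. Its only numerical input is the lower bound of~\cite{RW}, and what matters is that this bound exceeds $9$.

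Here is why $9$ appears. Splitting a vertex of a triangulation into two nearby points on a line can be done in $kl$ ways, where $k$ and $l$ count its neighbors on the two sides of the line. At the average degree $6$ this is at most $9$. So in a chain with growth constant above $9$, undoing such a split leaves a vertex of expected degree above $6$. We place this vertex where two parts of the chain meet, and let the other part use the surplus. The required position of the points is in general not available in a chain.

Section~\ref{sec:poly} sets up the algebra. Section~\ref{sec:delete} controls the correlation between the two parts, and Section~\ref{sec:beat} carries out the modification.

\paragraph{The minimum number of weak triangulations.}

\begin{theorem}\label{thm:min}
Every realizable rooted chirotope on $n\ge3$ elements has at least $\Cat_{n-2}$ weak triangulations. Equality holds for points in convex position.
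\end{theorem}

This is proved in Section~\ref{sec:min} by a fixed point argument. It follows that one additional element suffices to give any realizable chirotope $\Cat_{n-2}$ triangulations. It also follows that every meet has $\Omega(4^n/n^3)$ triangulations, far more than the double circle.

\section{Polynomials of joins and meets}\label{sec:poly}

\subsection{Near-edges and weak triangulations}

Following~\cite{BM,Bui}, a \emph{near-edge} $A$ of \emph{length} $|A|=n\ge1$ is a sequence of points $p_0,\dots,p_n$ with increasing abscissae. Add a point $u$ very far above $A$ and a point $v$ very far below, so that the convex hull is the quadrilateral $p_0vp_nu$. Segments to $u$ and $v$ behave as vertical half-lines. We call them \emph{rays}, and keep the word \emph{segment} for pairs of points of $A$.

The set $A\cup\{u\}$, rooted at $u$, is a rooted chirotope. Every realizable rooted chirotope arises in this way: send to infinity a line touching the convex hull only at the root. A \emph{weak triangulation} of $A$ is a maximal non-crossing set of segments and rays. It is a triangulation of $A\cup\{u,v\}$, so it has $3n+2$ edges. We write $\W(A)$ for the set of weak triangulations, and put
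\[P_A(y,\bar y)=\sum_{\Delta\in\W(A)}y^{\deg_\Delta(u)-1}\,\bar y^{\deg_\Delta(v)-1}.\]

The \emph{join} $A\vee B$ and the \emph{meet} $A\wedge B$ are near-edges in which the last point of a copy of $A$ is the first point of a copy of $B$. A triple that lies in neither copy, read from left to right, turns left in the join and right in the meet. Define a bilinear product $*$ on polynomials by
\[y^m*y^{m'}=y^{m+m'}+\sum_{i=1}^m\sum_{i'=1}^{m'}\binom{i+i'-2}{i-1}y^{m+m'+1-i-i'}.\]
We use the following facts from~\cite[Section~2 and Proposition~3.3, with its proof]{BFGK}.

\begin{proposition}\label{prop:BFGK}
Joins and meets of near-edges exist. The polynomial $P_{A\vee B}$ is the product of $P_A$ and $P_B$, computed with $*$ in the variable $y$ and with the ordinary product in $\bar y$. For $P_{A\wedge B}$ the two variables exchange roles.

More precisely, each weak triangulation of $A\vee B$ arises from a unique pair in $\W(A)\times\W(B)$, by adding segments that pass above the common point and removing the upward rays that they cross. The term $y^{m+m'}$ corresponds to adding no segment.
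\end{proposition}

Let $E$ be the near-edge of length $1$. The chains are exactly the near-edges built from $E$ by joins and meets~\cite[Section~2]{RW}. We always give a chain with such an expression. This is a binary tree whose leaves are the edges $p_{i-1}p_i$ and whose internal nodes are labeled $\vee$ or $\wedge$. We identify a node with the chain it generates. For $i<j<k$, the orientation of $p_ip_jp_k$ is given by the label of the lowest node containing all edges between $p_i$ and $p_k$.

The path $p_0\cdots p_n$ cuts a weak triangulation of a chain $C$ into independent upper and lower parts. Thus $P_C=U_C(y)L_C(\bar y)$, where
\[U_E=y,\qquad U_{A\vee B}=U_A*U_B,\qquad U_{A\wedge B}=U_AU_B.\]
The polynomial $U_C$ is monic of degree $|C|$, has nonnegative coefficients and is divisible by $y$. Reflection in a horizontal line exchanges $U$ with $L$ and $\vee$ with $\wedge$, so we state most lemmas for $U$ only.

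\subsection{A change of basis}

From now on we expand polynomials in $z=y-1$ and $\bar z=\bar y-1$. The coefficients of $P_A$ remain nonnegative. Let $\chi$ be the linear map with $\chi(z^j)=q^{-j}+q^{-j+1}+\dots+q^j$. Up to the substitution $x=q+2+q^{-1}$, this is the multiplicative transform of Bacher and Mouton~\cite{BM}, also used by Bui~\cite{Bui}. In the variable $z$ it gives the Clebsch--Gordan rule.

\begin{lemma}\label{lem:CG}
For all polynomials $a,b$ we have $\chi(a*b)=\chi(a)\chi(b)$. Hence $*$ is commutative and associative, and
\begin{gather}
z^j*z^k=z^{|j-k|}+z^{|j-k|+1}+\dots+z^{j+k},\label{eq:CG}\\
(ya)*b+a*(yb)-yab=y*a*b.\label{eq:leibniz}
\end{gather}
\end{lemma}

\begin{proof}
Let $G(s)=1/(1-ys)$. By the definition of $*$,
\[G(s)*G(t)=G(s)G(t)\Big(1+\frac{yst}{1-s-t}\Big)=\frac{s(1-s)G(s)-t(1-t)G(t)}{s(1-s)-t(1-t)}.\]
We have $\sum_j\chi(z^j)r^j=(1+r)/((1+r)^2-xr)$. Taking $r=s/(1-s)$ gives $\chi(G(s))=1/(1-xs(1-s))$. So $\chi$ maps the right-hand side above to $\chi(G(s))\chi(G(t))$, which proves the first claim. Since $\chi$ is injective, \eqref{eq:CG} follows by expanding $\chi(z^j)\chi(z^k)$.

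For \eqref{eq:leibniz}, take $a=z^j$ and $b=z^k$. The case $k=0$ is immediate. For $k\ge1$ we have $y*z^k=z^{k-1}+2z^k+z^{k+1}$. The identity then reduces to $z^{j+1}*z^k-z^j*z^{k-1}=z^{j+k}+z^{j+k+1}$, which follows from~\eqref{eq:CG}.
\end{proof}

Define linear forms by $\sigma(z^j)=1$ and $\tau(z^j)=2j+1$. Then $\sigma(a)$ is the constant term of $\chi(a)$, and $\tau(a)$ is its value at $q=1$. In particular,
\[\tau(a*b)=\tau(a)\tau(b),\qquad \sigma(z^j*z^k)=2\min(j,k)+1.\]

\subsection{The growth constant of chains}

Let $Z(A)=P_A(2,2)$, the sum of the coefficients of $P_A$ in $z$ and $\bar z$. By~\eqref{eq:CG}, both $Z(A\vee B)$ and $Z(A\wedge B)$ are at least $Z(A)Z(B)$. The number of triangulations of $A$ is at most $|\W(A)|\le Z(A)$. The next lemma goes in the other direction.

\begin{lemma}\label{lem:realize}
For every near-edge $B$, the near-edge $(B\vee B)\wedge(B\vee B)$ has at least $Z(B)^4/(|B|+1)^8$ weak triangulations.
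\end{lemma}

\begin{proof}
Some monomial $z^j\bar z^k$ has a coefficient $c\ge Z(B)/(|B|+1)^2$ in $P_B$. By~\eqref{eq:CG}, the coefficient of $z^0\bar z^{2k}$ in $P_{B\vee B}$ is at least $c^2$. After the meet, the coefficient of $z^0\bar z^0$ is at least $c^4$. This coefficient is the value at $y=\bar y=1$.
\end{proof}

Let $Z_n$ be the maximum of $Z$ over chains of length $n$. We have $Z(C)\le\tau(U_C)\tau(L_C)\le16^{|C|}$, so Fekete's lemma gives a finite limit
\[\lambda=\lim_n Z_n^{1/n}=\sup_n Z_n^{1/n}.\]
This constant satisfies the first item of Theorem~\ref{thm:max}. Therefore $\lambda\ge9.083095$ by~\cite{RW}.

Call a chain $C$ of length $n$ \emph{extremal} if $Z(C)=Z_n\ge9Z_{n-1}$. Since $\lambda>9$, there are arbitrarily long extremal chains.

\section{Deleting an edge from a chain}\label{sec:delete}

For a leaf $e$ of a chain $C\ne E$, let $C-e$ be the chain obtained by replacing the parent of $e$ with the sibling of $e$. A \emph{cherry} is a node whose two children are leaves. We show that a long part of an extremal chain has a leaf in a cherry whose deletion has almost the same effect in every context.

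\subsection{Weights}

A \emph{weight} is a nonzero function $\phi:\N\to\mathbb R$ such that
\[2\phi(0)\ge\phi(1)-\phi(0)\ge\phi(2)-\phi(1)\ge\dots\ge0.\]
It is positive, nondecreasing and concave, and it satisfies
\begin{equation}\label{eq:slow}
\phi(j+1)-\phi(j)\le\frac{2\phi(j)}{2j+1}.
\end{equation}
Inequality~\eqref{eq:slow} says that $\phi(j)/(2j+1)$ is nonincreasing. We write $\ip\phi a=\sum_j\phi(j)[z^j]a$.

\begin{lemma}\label{lem:weights}
If $\phi$ is a weight and $a\ne0$ has nonnegative coefficients in $z$, then $j\mapsto\ip\phi{z^ja}$ and $j\mapsto\ip\phi{z^j*a}$ are weights.
\end{lemma}

\begin{proof}
We may take $a=z^k$. The first claim follows from~\eqref{eq:slow}. For the second, extend $\phi$ to $\Z$ by $\phi(-1-j)=-\phi(j)$. Being a weight means that the even function $\delta(j)=\phi(j)-\phi(j-1)$ is nonnegative and nonincreasing on $\N$. By~\eqref{eq:CG}, $\ip\phi{z^j*z^k}=\sum_{|i|\le k}\phi(j+i)$. This sum has the same antisymmetry as $\phi$, and its increments are $\sum_{|i|\le k}\delta(j+i)\ge0$. They are nonincreasing on $\N$ because $\delta(j+k+1)\le\delta(j-k)$.
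\end{proof}

Since a weight satisfies $\phi(1)\le3\phi(0)$, the lemma gives
\begin{equation}\label{eq:four}
\ip\phi{y*a}\le4\ip\phi a.
\end{equation}
From $y^2=1+2z+z^2$ and $y*y=2+3z+z^2$ we also get
\begin{equation}\label{eq:cherry}
2\le\frac{\ip\phi{y^2}}{\ip\phi y}\le3\le\frac{\ip\phi{y*y}}{\ip\phi y}\le4.
\end{equation}

Let $X$ be a node of a chain $C$. Applying Lemma~\ref{lem:weights} along the path from the root to $X$ gives two weights $\phi,\psi$ with the following property. If $X$ is replaced by any near-edge $N$, the resulting near-edge has
\begin{equation}\label{eq:context}
Z=\sum_{j,k}\phi(j)\psi(k)\,[z^j\bar z^k]P_N.
\end{equation}
We call $(\phi,\psi)$ the \emph{context} of $X$ in $C$.

\subsection{Long chains}

Let $J_C$ be a random integer with $\PP(J_C=j)=[z^j]U_C/\sigma(U_C)$. Different such variables are taken to be independent.

\begin{lemma}\label{lem:spin}
For every chain $C$ and integer $t\ge1$, we have $\PP(J_C<t)\le t/\EE J_C$. Moreover $\EE J_C\to\infty$ as $|C|\to\infty$, uniformly over chains.
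\end{lemma}

\begin{proof}
We first show by induction that the tail $T(s)=\PP(J_C\ge s)$ is log-concave on $\Z$. This holds for $E$. It is equivalent to the log-concavity of $T(|s|)$, which is proportional to $[q^s]\chi(U_C)$. Convolution preserves log-concavity, so joins preserve the property.

For a meet, $J_{X\wedge Y}=J_X+J_Y$. We need the discrete form of a theorem of Barlow, Marshall and Proschan~\cite{BMP}, and we include a proof. Write $S=J_X+J_Y$, and let $F$ be the tail of $J_X$. The log-concavity of the tail of $J_Y$ means that $r(i)=\PP(J_Y=i\mid J_Y\ge i)$ is nondecreasing; we set $r=1$ beyond the support. For $i\in\Z$, split $\PP(S\ge s)$ into
\begin{align*}
H_i(s)&=\PP(S\ge s,\ J_X<s-i)=\sum_{j>i}\PP(J_Y=j)\big(F(s-j)-F(s-i)\big),\\
H'_i(s)&=\PP(S\ge s,\ J_X\ge s-i)=\sum_{j}\PP(J_Y=j)\,F(s-\min(i,j)).
\end{align*}
After division by $F(s-i)$, the first quantity is nondecreasing in $s$ and the second is nonincreasing. Once $F(s-i)=0$, the second vanishes. So $H_i(s)/\PP(S\ge s)$ is nondecreasing. Since $\PP(S=s)=\sum_i(r(i+1)-r(i))H_i(s)$, the function $\PP(S=s\mid S\ge s)$ is nondecreasing too. This completes the induction.

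Log-concavity gives $T(it)\le T(t)^i$. Hence $\EE J_C\le t/(1-T(t))$, which is the first claim.

Now put $d_C=2\EE J_C+1=\tau(U_C)/\sigma(U_C)$. The law of $J_C$ is a mixture of binomial laws with parameters $m\ge1$ and $1/2$, where $m$ has mean $d_C-1$. So $\PP(J_C\ge1)\ge1/2$ and $d_C\ge2$, and by convexity $\PP(J_C=0)\ge2^{1-d_C}$. If $d_X\ge d_Y$, then
\[d_{X\wedge Y}=d_X+d_Y-1,\qquad d_{X\vee Y}=\frac{d_Xd_Y}{\EE[2\min(J_X,J_Y)+1]}\ge\frac{d_Xd_Y}{d_Y-2^{1-d_X}}.\]
Both are at least $d_X+2^{1-d_X}$. The map $d\mapsto d+2^{1-d}$ is increasing on $[2,\infty)$ and its iterates tend to infinity. So $d_C$ tends to infinity with the height of the tree, and hence with $|C|$.
\end{proof}

By Lemma~\ref{lem:spin}, the quantity $\varepsilon(n)=\sup_{|C|\ge n}\EE[1/(2J_C+1)]$ tends to $0$.

\begin{lemma}\label{lem:long}
For every chain $C$ with $|C|\ge n$, every weight $\phi$ and every $i\ge0$,
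\[1\le\frac{\ip\phi{z^iU_C}}{\ip\phi{U_C}}\le1+2i\varepsilon(n),\qquad
1-2i\varepsilon(n)\le\frac{\ip\phi{z^i*U_C}}{(2i+1)\ip\phi{U_C}}\le1.\]
\end{lemma}

\begin{proof}
The two bounds by $1$ follow from Lemma~\ref{lem:weights}. By~\eqref{eq:CG} and~\eqref{eq:slow},
\[\phi(j+i)\le\phi(j)\Big(1+\frac{2i}{2j+1}\Big),\qquad
\frac{\ip\phi{z^i*z^j}}{2i+1}\ge\phi(j)\Big(1-\frac{2i}{2j+1}\Big),\]
the last bound being negative when $j<i$. Average over $j=J_C$. As $\phi$ is nondecreasing, $\EE[\phi(J_C)/(2J_C+1)]\le\varepsilon(n)\,\EE\phi(J_C)$.
\end{proof}

Fix $m_0$ with $\varepsilon(m_0)<1/8$. A chain is \emph{tame} if the sibling of every leaf has length less than $m_0$. Nodes of a tame chain are tame.

\begin{corollary}\label{cor:tame}
Extremal chains are tame.
\end{corollary}

\begin{proof}
Suppose that a leaf $e$ has a sibling $X$ with $|X|\ge m_0$. By symmetry, assume that their parent is a meet, and let $(\phi,\psi)$ be its context. By Lemma~\ref{lem:long} and~\eqref{eq:four},
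\[\frac{Z(C)}{Z(C-e)}=\frac{\ip\phi{yU_X}}{\ip\phi{U_X}}\cdot\frac{\ip\psi{\bar y*L_X}}{\ip\psi{L_X}}\le(2+2\varepsilon(m_0))\cdot4<9,\]
so $C$ is not extremal.
\end{proof}

\subsection{A cherry that is insensitive to the context}

For a leaf $e$ of $C$, put
\[\theta_{C,e}(\phi)=\frac{\ip\phi{U_{C-e}}}{\ip\phi{U_C}},\qquad
\omega(C,e)=\sup_\phi\theta_{C,e}(\phi)-\inf_\phi\theta_{C,e}(\phi),\]
where $\phi$ ranges over all weights. Let $\omega(C)$ be the minimum of $\omega(C,e)$ over the leaves that belong to a cherry. It is at most $1/4$, by Lemma~\ref{lem:weights} and~\eqref{eq:cherry}. Lemma~\ref{lem:weights} also shows that $\omega(C)\le\omega(X)$ for every internal node $X$ of $C$.

\begin{proposition}\label{prop:quiet}
We have $\omega(C)\to0$ as $|C|\to\infty$, uniformly over tame chains.
\end{proposition}

\begin{proof}
We start with a contraction estimate in the style of Doeblin:
\begin{equation}\label{eq:contract}
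\text{if }|X|\ge2\text{ and }M:=\EE J_Y\ge\max(6,\EE J_X),\text{ then }\omega(X\wedge Y)\le\tfrac{17}{18}\,\omega(X).
\end{equation}
For a leaf $e$ of $X$ we have $\theta_{X\wedge Y,e}(\phi)=\theta_{X,e}(\tilde\phi)$, where $\tilde\phi(j)=\EE\phi(j+J_Y)$. Let
\[c=\EE\Big[\phi(J_Y)\frac{2J_Y}{2J_Y+1}\Big].\]
By~\eqref{eq:slow}, $\tilde\phi-c$ is a weight or zero. Interpolate $\phi$ linearly. Concavity gives $\EE\tilde\phi(J_X)\le\phi(2M)$. For $t=\lceil M/3\rceil\le M/2$, it also gives $\phi(t)\ge\phi(2M)/6$, while $\PP(J_Y\ge t)\ge1/2$ by Lemma~\ref{lem:spin}. Hence
\[c\ge\tfrac12\cdot\tfrac23\cdot\tfrac16\,\phi(2M)\ge\tfrac1{18}\,\EE\tilde\phi(J_X).\]
So $\theta_{X,e}(\tilde\phi)$ is a convex combination of values of $\theta_{X,e}$, in which the value at the constant weight has coefficient at least $1/18$. This proves~\eqref{eq:contract}.

Let $\omega^*$ be the limit superior of $\omega(C)$ over tame chains as $|C|\to\infty$. Take tame chains $C_n$ with $|C_n|\to\infty$ and $\omega(C_n)\to\omega^*$. Along a subsequence, one of three cases occurs.

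\emph{Case 1: $C_n$ has a meet node whose two children have lengths tending to infinity.} Name them $X_n,Y_n$ so that $\EE J_{X_n}\le\EE J_{Y_n}$. For large $n$, \eqref{eq:contract} gives $\omega(C_n)\le\frac{17}{18}\omega(X_n)$. Thus $\omega^*\le\frac{17}{18}\omega^*$.

\emph{Case 2: $C_n$ has a meet node with a fixed child $X$ and another child $Y_n$, where $|Y_n|\to\infty$.} By tameness $X$ is not a leaf, so it has a leaf $e$ in a cherry. By Lemma~\ref{lem:long}, $\theta_{X\wedge Y_n,e}(\phi)$ tends to $\sigma(U_{X-e})/\sigma(U_X)$, uniformly in $\phi$.

\emph{Case 3: the meet nodes of $C_n$ have bounded length.} Take a leaf $e$ in a cherry. Let $X$ be the highest meet node containing $e$, or the cherry itself if there is none. We may assume that $(X,e)$ does not depend on $n$. All ancestors of $X$ are joins, so $U_{C_n}=U_X*U_{Y_n}$ for chains $Y_n$ with $|Y_n|\to\infty$. By Lemma~\ref{lem:long}, $\theta_{C_n,e}(\phi)$ tends to $\tau(U_{X-e})/\tau(U_X)$, uniformly in $\phi$.

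In each case $\omega^*=0$.
\end{proof}

\section{Point sets with more triangulations than any chain}\label{sec:beat}

\subsection{Splitting a point}

Let $p$ be a point of a near-edge $D$, and let $\ell$ be a non-vertical line through $p$ and no other point of $D$. Let $D^\ell$ be obtained by adding a point $p'\in\ell$ sufficiently close to $p$. For $\Delta\in\W(D)$, let $s^+$ and $s^-$ be the numbers of segments of $\Delta$ at $p$ that lie above and below $\ell$. Let $r^+,r^-\in\{0,1\}$ be the numbers of upward and downward rays at $p$. The usual vertex splitting gives the following formula.

\begin{lemma}\label{lem:split}
$\displaystyle P_{D^\ell}=\sum_{\Delta\in\W(D)}(s^++r^+y)(s^-+r^-\bar y)\,y^{\deg_\Delta(u)-1}\bar y^{\deg_\Delta(v)-1}.$
\end{lemma}

\begin{proof}
Nothing crosses $pp'$, so it belongs to every weak triangulation of $D^\ell$. It bounds two triangles, whose third vertices $w^+$ and $w^-$ lie above and below $\ell$. When $p'$ moves to $p$, all other triangles keep their orientation. We obtain a weak triangulation of $D$ with two marked edges $pw^+$ and $pw^-$.

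Conversely, choose one edge at $p$ on each side of $\ell$. They divide the neighborhood of $p$ into two sectors. Move to $p'$ the edges in the sector containing $p'$, and join $p'$ to $p$, $w^+$ and $w^-$. This is the inverse operation. It increases the degree of $u$ (resp.\ $v$) by one exactly when $w^+=u$ (resp.\ $w^-=v$).
\end{proof}

We now describe the modification. It deletes one leaf from each side of a join, and then splits the common point.

\begin{proposition}\label{prop:surgery}
Let $A,B$ be chains. Let $e$ be a leaf in a $\wedge$-cherry of $A$, and $f$ a leaf in any cherry of $B$. Put $A'=A-e$, $B'=B-f$, $a=U_{A'}$ and $b=U_{B'}$. There is a near-edge $N$ of length $|A|+|B|-1$ with
\[P_N=\big(U_A*b+a*U_B-y*a*b\big)\,L_AL_{B'}+(a*b)\,L_A\,(L_B-\bar yL_{B'}).\]
\end{proposition}

\begin{proof}
Exchanging the children of a node does not change the polynomials. So we may assume that $e$ is the last edge of $A$ and that $f$ is the first edge of $B$.

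Let $p$ be the last point of $A'$. Let $\ell$ be a line through $p$ whose slope is slightly smaller than that of the last edge of $A'$. Since $e$ lies in a $\wedge$-cherry, $(A')^\ell$ and $A$ have the same orientations. The segments at $p$ above $\ell$ are exactly those that lie strictly above the path of $A'$. Let $a^\circ$ be the polynomial $a$ with each upper part counted as many times as it has such segments. Both rays are always present at an endpoint. So the formula of Lemma~\ref{lem:split} for $(A')^\ell$ is the product of a monic polynomial in $y$ and a monic polynomial in $\bar y$. The first factor gives
\[U_A=a^\circ+ya.\]
The second shows that $L_A$ counts the lower parts of $A'$ with the extra factor $s^-+\bar y$.

In the same way, $B$ is obtained by splitting the first point of $B'$ along a line close to its first edge. This gives
\[U_B=b^\circ+yb,\qquad L_B=L^\circ+\bar yL_{B'},\]
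where $b^\circ$ and $L^\circ$ count the segments at that point on the two sides of the line. The first edge of $B'$ is counted in exactly one of them. So $b^\circ L_{B'}+bL^\circ$ enumerates the weak triangulations of $B'$ with one marked segment at the first point.

Now take $D=A'\vee B'$, with common point $p$. Define $\ell$ from the last edge of $A'$ as before, and let $N=D^\ell$. All points of $B'$ other than $p$ lie above $\ell$. By Proposition~\ref{prop:BFGK}, the segments at $p$ in a weak triangulation of $D$ are those inherited from $A'$ and $B'$. The downward ray at $p$ is always present. The upward ray is present exactly when no segment is added.

We apply Lemma~\ref{lem:split}. The choice of an edge below $\ell$ turns $L_{A'}$ into $L_A$. The edge above $\ell$ is a segment of $A'$, a segment of $B'$, or the upward ray. Therefore
\[P_N=(a^\circ*b+a*b^\circ+yab)\,L_AL_{B'}+(a*b)\,L_AL^\circ.\]
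It remains to substitute for $a^\circ$, $b^\circ$ and $L^\circ$, and to use~\eqref{eq:leibniz}.
\end{proof}

\subsection{The gain at one node}

Set $\eta=1/200$. By Proposition~\ref{prop:quiet}, we can fix $m\ge\max(2,m_0)$ such that $2\varepsilon(m)\le\eta$, and such that $\omega(B)\le\eta/16$ for all tame chains $B$ with $|B|\ge m$. Call a node \emph{good} if one of its children has length at least $m$, and the other child contains (or is) a cherry whose label differs from that of the node.

\begin{proposition}\label{prop:gain}
Let $X$ be a good node of an extremal chain $C$. There is a near-edge $N$ of length $|X|-1$ such that replacing $X$ by $N$ gives a near-edge $C'$ with $\lambda Z(C')\ge1.003\,Z(C)$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $X=A\vee B$, where $|B|\ge m$ and $A$ has a leaf $e$ in a $\wedge$-cherry. By Corollary~\ref{cor:tame}, $B$ has a leaf $f$ in a cherry with $\omega(B,f)\le\eta/16$. Take $N$ from Proposition~\ref{prop:surgery}, and let $(\phi,\psi)$ be the context of $X$. Consider the ratios
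\[h=\frac{\ip\phi{U_A*b}}{\ip\phi{a*b}},\quad
k=\frac{\ip\phi{U_A*U_B}}{\ip\phi{U_A*b}},\quad
k'=\frac{\ip\phi{a*U_B}}{\ip\phi{a*b}},\quad
l=\frac{\ip\psi{L_AL_B}}{\ip\psi{L_AL_{B'}}}.\]
By Lemma~\ref{lem:weights}, each of them has one of the two forms in~\eqref{eq:cherry}, so all lie in $[2,4]$. We use four facts.
\begin{itemize}
\item Since $e$ lies in a $\wedge$-cherry, $h\le3$.
\item One of $k,l$ is at most $3$ and the other is at least $3$. Hence $kl\le3(k+l-3)$.
\item By extremality, $kl=Z(C)/Z(C-f)\ge9$. Hence $k+l\ge6$.
\item Both $1/k$ and $1/k'$ are values of $\theta_{B,f}$. Hence $k'\ge k-\eta$.
\end{itemize}
Moreover, $\ip\phi{y*a*b}\le4\ip\phi{a*b}$ by~\eqref{eq:four}. Lemma~\ref{lem:long}, applied to the lower polynomial of $A\vee B'$, gives $\ip\psi{\bar yL_AL_{B'}}\le(2+\eta)\ip\psi{L_AL_{B'}}$. By~\eqref{eq:context} and Proposition~\ref{prop:surgery},
\[\frac{Z(C')}{Z(C-f)}\ge\frac{(h+k'-4)+(l-2-\eta)}{h}\ge1+\frac{k+l-6}{3}-\eta\ge\frac{kl}{9}-\eta\ge(1-\eta)\frac{kl}9.\]
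So $Z(C')\ge(1-\eta)Z(C)/9$. Finally, $\lambda(1-\eta)/9\ge9.08\cdot0.995/9>1.003$.
\end{proof}

\subsection{There are many good nodes}

For a chain $X$, let
\[Z^*(X)=\max\big(\tau(U_X)\sigma(L_X),\ \sigma(U_X)\tau(L_X)\big).\]
Then $Z(X)\le Z^*(X)\le3|X|\,Z(X)$. Since $\sigma(z^j*z^k)\le2j+1$, we have for all chains $X,Y$
\begin{equation}\label{eq:attach}
\max\big(Z(X\vee Y),Z(X\wedge Y)\big)\le Z^*(X)Z(Y).
\end{equation}

\begin{lemma}\label{lem:strict}
Every chain $X$ satisfies $Z^*(X)<\lambda^{|X|}$.
\end{lemma}

\begin{proof}
Assume by symmetry that $Z^*(X)=\tau(U_X)\sigma(L_X)$. Let $X_r$ be the join of $r$ copies of $X$. The number $\sigma(U_{X_r})$ is the constant term of $\chi(U_{X_r})=\chi(U_X)^r$, which is also its largest coefficient. By Chebyshev's inequality it is at least $c\,\tau(U_X)^r/\sqrt r$, where $c>0$ depends only on $X$. Hence $Z(X_r)\ge c\,Z^*(X)^r/\sqrt r$. Letting $r\to\infty$ gives $Z^*(X)\le\lambda^{|X|}$, for every chain $X$.

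We apply this inequality to $X_r$. Since $L_{X_r}=L_X^r$, we have $\tau(L_{X_r})\ge r\,\sigma(L_{X_r})$. Therefore
\[\lambda^{r|X|}\ge Z^*(X_r)\ge rZ(X_r)\ge c\sqrt r\,Z^*(X)^r.\]
Taking $r>c^{-2}$ gives the strict inequality.
\end{proof}

Call a chain \emph{plain} if none of its nodes, including the root, is good.

\begin{lemma}\label{lem:plain}
There is $\mu<\lambda$ such that $Z^*(X)\le\mu^{|X|}$ for all tame plain chains $X$.
\end{lemma}

\begin{proof}
Let $\mu_0$ be the maximum of $Z^*(Y)^{1/|Y|}$ over chains with $|Y|<2m$. By Lemma~\ref{lem:strict}, $\mu_0<\lambda$. We show by induction that $Z(X)\le\mu_0^{|X|}$. This is clear for $X=E$. If a child of $X$ has length less than $m$, it follows from~\eqref{eq:attach}.

Otherwise both children have length at least $m$. Say that $X$ is a join. As $X$ is not good, all its cherries are labeled $\vee$. Suppose that a meet node of $X$ has a child of length at least $m$. By tameness its other child contains a cherry, so this node is good, a contradiction. Thus all meet nodes have length less than $2m$, and $X$ is a join of several chains of length less than $2m$. Associativity and~\eqref{eq:attach} give $Z(X)\le\mu_0^{|X|}$.

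Consequently $Z^*(X)\le3|X|\mu_0^{|X|}$, which settles all long enough $X$. Lemma~\ref{lem:strict} handles the finitely many remaining ones.
\end{proof}

\begin{proposition}\label{prop:many}
There is $\gamma>0$ such that every extremal chain of large enough length $n$ has at least $\gamma n$ good nodes with pairwise disjoint sets of leaves, each of length at most $1/\gamma$.
\end{proposition}

\begin{proof}
Let $r$ be the number of nodes of the chain $C$ that have two non-plain children. Let $s_1\ge\dots\ge s_r$ be the lengths of their shorter children. A tree with $n$ leaves has at most $n/s$ nodes whose children both have length at least $s$, so $s_i\le n/i$.

Apply~\eqref{eq:attach} at every non-plain node, taking for $X$ a plain child if there is one, and the shorter child otherwise. With Lemma~\ref{lem:plain}, this gives
\[Z_n=Z(C)\le\mu^n\prod_{i=1}^r3s_i\le\mu^n\,\frac{(3n)^r}{r!}.\]
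The last factor is $e^{o(n)}$ if $r=o(n)$. Since $Z_n^{1/n}\to\lambda>\mu$, there is $\gamma>0$ such that $r\ge2\gamma n$ for all large $n$.

The non-plain nodes form a subtree with $r+1$ minimal elements. These are good and have disjoint sets of leaves. At most $\gamma n$ of them are longer than $1/\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}

Modifications at different nodes may interact. To control this, we perform a sparse random subset of them.

Let $C$ be an extremal chain of large length $n$. Let $X_1,\dots,X_t$, with $t\ge\gamma n$, be the nodes given by Proposition~\ref{prop:many}. Let $N_1,\dots,N_t$ be their replacements from Proposition~\ref{prop:gain}. For $S\subseteq\{1,\dots,t\}$, let $C_S$ be the near-edge obtained by replacing $X_i$ with $N_i$ for all $i\in S$. It has length $n-|S|$.

By Proposition~\ref{prop:BFGK} and~\eqref{eq:CG}, we can write
\[Z(C)=\sum_{w_1,\dots,w_t}\Omega(w_1,\dots,w_t)\prod_{i=1}^t[w_i]P_{X_i},\qquad\Omega\ge0,\]
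where $w_i$ ranges over the monomials $z^j\bar z^k$ with $j,k\le|X_i|$. The same formula, with $P_{N_i}$ in place of $P_{X_i}$ for $i\in S$, gives $Z(C_S)$. Choose $(w_1,\dots,w_t)$ at random, with probability proportional to its term in the sum, and put
\[R_i=\lambda\,\frac{[w_i]P_{N_i}}{[w_i]P_{X_i}}.\]
The denominator is at least $1$, because $P_{X_i}$ contains the term $(y\bar y)^{|X_i|}$. Since $|N_i|\le1/\gamma$, we have $0\le R_i\le K$ for some $K\ge1$ independent of $n$. Moreover
\[\EE\prod_{i\in S}R_i=\frac{\lambda^{|S|}Z(C_S)}{Z(C)},\]
and in particular $\EE R_i\ge1.003$.

Put each index in $S$ independently with probability $\rho=0.001/K^2$. The average of $\lambda^{|S|}Z(C_S)/Z(C)$ over $S$ is
\[\EE\prod_{i=1}^t\big(1+\rho(R_i-1)\big)\ge\exp\sum_{i=1}^t\EE\log\big(1+\rho(R_i-1)\big)\ge e^{t(0.003\rho-\rho^2K^2)}\ge e^{0.002\rho\gamma n}.\]
Here we used Jensen's inequality, and the bound $\log(1+x)\ge x-x^2$ for $x\ge-1/2$. So some $S$ satisfies
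\[\frac{Z(C_S)}{\lambda^{|C_S|}}\ge e^{0.002\rho\gamma n}\,\frac{Z_n}{\lambda^n}.\]
As $Z_n/\lambda^n=e^{o(n)}$, the right-hand side exceeds $1$ for large $n$. We have found a near-edge $A$ with $Z(A)>\lambda^{|A|}$.

Fix $\lambda'$ with $\lambda<\lambda'<Z(A)^{1/|A|}$. Apply Lemma~\ref{lem:realize} to the join of $r$ copies of $A$, and add the points $u$ and $v$. This gives $4r|A|+3$ points with at least $Z(A)^{4r}/(r|A|+1)^8$ triangulations. Adding a point outside the convex hull never decreases the number of triangulations, so we obtain at least $(\lambda')^n$ triangulations for every large $n$.\qed

\medskip
One can also apply Lemma~\ref{lem:realize} along the Koch recursion $A_{s+1}=(A_s\vee A_s)\wedge(A_s\vee A_s)$, with $A_0=A$. It gives $|\W(A_s)|\ge(\lambda')^{|A_s|}$ for large $s$. So this recursion, started from $A$, beats the Koch chain.

\section{The minimum number of weak triangulations}\label{sec:min}

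Let $A$ be a near-edge with points $p_i=(x_i,h_i)$, $0\le i\le n$. Its rooted chirotope has $n+2$ elements, so Theorem~\ref{thm:min} states that $|\W(A)|\ge\Cat_n$. Let $V=E\vee\dots\vee E$ be the convex chain of length $n$. Its weak triangulations contain all downward rays, and correspond to the triangulations of the convex polygon $V\cup\{u\}$. So $|\W(V)|=\Cat_n$.

\subsection{Diagrams and their codes}

A \emph{diagram} on $A$ is a finite multiset of segments and of rays issued from $p_1,\dots,p_{n-1}$, no two of which cross. Copies of the same edge are not considered to cross. The \emph{size} of a diagram is its number of edges, counted with multiplicity. The maximal supports of diagrams are the weak triangulations without their four outer rays, and each has $3n-2$ edges. So the number of diagrams of size $s$ is
\begin{equation}\label{eq:hilbert}
\big(|\W(A)|+o(1)\big)\binom{s-1}{3n-3}\qquad(s\to\infty).
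\end{equation}

The segments of a diagram leave some number $F_i$ of pieces in the strip $x_{i-1}\le x\le x_i$. Number them from bottom to top, and let $\alpha_{i,t}$ and $\beta_{i,t}$ be the heights of the left and right ends of the $t$-th piece. Both are nondecreasing in $t$. For $0<i<n$ we use the following notation.
\begin{itemize}
\item $G_i=\min(F_i,F_{i+1})$.
\item $a_i$ is the number of segments passing above $p_i$, minus the number of upward rays at $p_i$.
\item $b_i$ is the number of segments passing below $p_i$, minus the number of downward rays at $p_i$.
\item $H_i(\alpha,\beta)$ is the height at $x_i$ of the line through $(x_{i-1},\alpha)$ and $(x_{i+1},\beta)$.
\item $c_i$ is the number of $t\le G_i$ with $H_i(\alpha_{i,t},\beta_{i+1,t})<h_i$.
\end{itemize}
In each of $a_i$ and $b_i$, at most one of the two terms is nonzero. The numbers $F_i,a_i,b_i$ determine the diagram, because they tell how the pieces are connected; this is as in Dynnikov's coordinates for laminations~\cite{Dyn}. The \emph{code} of a diagram is the vector
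\[\big((F_i)_{1\le i\le n},\ (c_i-b_i)_{0<i<n},\ (G_i-c_i-a_i)_{0<i<n}\big)\in\Z^{3n-2}.\]
The size of the diagram is $\sum F_i-\sum(a_i+b_i)$. It is therefore a function of the code, and this function does not depend on $A$.

\subsection{Every nonnegative code occurs}

\begin{proposition}\label{prop:onto}
Every vector in $\N^{3n-2}$ is the code of a diagram on $A$.
\end{proposition}

\begin{proof}
Write the vector as $(F,\xi,\zeta)$. A \emph{state} consists, for each strip $i$, of two nondecreasing sequences $(\alpha_{i,t})_{t\le F_i}$ and $(\beta_{i,t})_{t\le F_i}$ with values in $[\min_j h_j,\max_j h_j]$. Ordered entry by entry, the states form a complete lattice. Given a state, define $c_i$ as above, and set
\[b_i=c_i-\xi_i,\qquad a_i=G_i-c_i-\zeta_i.\]
Define a new state $(\alpha',\beta')$ as follows. Put $\alpha'_{1,t}=h_0$ and $\beta'_{n,t}=h_n$ for all $t$. For $0<i<n$ there are three kinds of entries.
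\begin{itemize}
\item \emph{Low entries.} For $1\le t\le b_i$, put $\beta'_{i,t}=\alpha'_{i+1,t}=H_i(\alpha_{i,t},\beta_{i+1,t})$.
\item \emph{High entries.} For $0\le t<a_i$, put $\beta'_{i,F_i-t}=\alpha'_{i+1,F_{i+1}-t}=H_i(\alpha_{i,F_i-t},\beta_{i+1,F_{i+1}-t})$.
\item All other entries $\beta'_{i,t}$ and $\alpha'_{i+1,t}$ equal $h_i$.
\end{itemize}
Low entries have index at most $c_i$, so their values are less than $h_i$. If there are high entries, then $c_i<G_i$ and their indices exceed $c_i$, so their values are at least $h_i$. The new sequences are thus well defined and nondecreasing.

This map is order preserving. Indeed, raising the state can only decrease $c_i$ and $b_i$, and can only increase $a_i$. An entry that keeps its kind does not decrease, since $H_i$ is increasing in both arguments. An entry that changes kind either stops being low or becomes high, so it does not decrease either. By Tarski's theorem~\cite{Tar}, an order preserving map of a complete lattice has a fixed point.

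Take a fixed point and draw its pieces. Glue the pairs of ends that are equated by a low or high entry. Glued pieces are collinear, and every unglued end is a point of $A$. We therefore obtain segments of $A$. By general position, none of them has a point of $A$ in its interior. So exactly $\max(b_i,0)$ segments pass below $p_i$, and exactly $\max(a_i,0)$ pass above it. Gluing preserves the vertical order of the pieces, so no two segments cross.

Finally, add $\max(-a_i,0)$ upward rays and $\max(-b_i,0)$ downward rays at each $p_i$. They cross nothing. The resulting diagram has parameters $F_i,a_i,b_i,c_i$, so its code is $(F,\xi,\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
In a diagram on $V$, all segments lie on or above the convex path. So $c_i=0$, $b_i\le0$ and $a_i\le G_i$. Its code therefore belongs to $\N^{3n-2}$ and determines the diagram. By Proposition~\ref{prop:onto}, there are at least as many diagrams of each size on $A$ as on $V$. By~\eqref{eq:hilbert}, $|\W(A)|\ge|\W(V)|=\Cat_n$.
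\end{proof}

\begin{corollary}
Every realizable chirotope on $n\ge3$ elements has a realizable one-element extension with at least $\Cat_{n-2}$ triangulations. For all near-edges $A$ and $B$, the set $(A\wedge B)\cup\{u\}$ has at least $\Cat_{|A|}\Cat_{|B|}$ triangulations.
\end{corollary}

\begin{proof}
For the first claim, choose a root and add the point $v$. For the second, the triangulations are counted by $[\bar y^1]P_{A\wedge B}(1,\bar y)$. The coefficient of $\bar y$ in $\bar y^m*\bar y^{m'}$ is $\binom{m+m'-2}{m-1}\ge1$ for $m,m'\ge1$. So this number is at least $|\W(A)|\,|\W(B)|$.
\end{proof}

\section{About the remaining gaps}

Our modification is proved to help only at nodes with a long child. It therefore gives a large starting set for the Koch recursion, which is consistent with the negative searches over small sets in~\cite{BFGK,Bui}. We expect the resulting gap $\lambda'-\lambda$ to be small. The formula of Proposition~\ref{prop:surgery} is exact, and could be used to compute explicit lower bounds. We do not know whether the Koch chain is optimal among chains.

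Theorem~\ref{thm:min} does not settle the double circle conjecture. The fixed point in Proposition~\ref{prop:onto} may use downward rays at interior points, and one would need to control exactly what is lost when these rays are removed.

\end{document}
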